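# Twin-width of subdivisions with edges subdivided only once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahn, Chakraborti, Hendrey and Oum characterised, by excluded minors of $G$, when a $(\ge2)$-subdivision of a multigraph $G$ has twin-width at most $2$ or at most $3$. They asked whether the characterisation for twin-width $3$ holds for all $(\ge1)$-subdivisions. We extend both characterisations to $(\ge1)$-subdivisions satisfying a local condition on the edges subdivided once. Without this condition both characterisations fail, which answers their question in the negative. The twin-width exceeds the predicted upper bound by at most one, and this is sharp.

## 1. Introduction

In a *$(\ge k)$-subdivision* of a multigraph $G$, every edge is subdivided at least $k$ times. In the *$k$-subdivision*, every edge is subdivided exactly $k$ times. All subdivisions considered are simple graphs. We write $\operatorname{tww}$ for twin-width [6]. Following [1], let
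$$\mathcal F_2=\{K_4\},\qquad \mathcal F_3=\{K_6^-,\ \overline{C_7},\ C_5+\overline{K_2},\ K_{3,\widehat1,3},\ Q_3,\ V_8\}.$$
Here $K_6^-$ is $K_6$ minus an edge, $+$ denotes the join, $Q_3$ is the cube, and $V_8$ is the Wagner graph. The graph $K_{3,\widehat1,3}$ is $K_{3,3}$ with a new vertex adjacent to two vertices on each side.

### Previous results

Bergé, Bonnet and Déprés [2] showed that sufficiently long subdivisions have twin-width at most $4$. Ahn, Chakraborti, Hendrey and Oum proved the following.

**Theorem A** [1, Theorem 1.3(i),(ii)]. *Let $d\in\{2,3\}$ and let $H$ be a $(\ge2)$-subdivision of a multigraph $G$. Then $\operatorname{tww}(H)\le d$ if and only if $G$ is $\mathcal F_d$-minor-free.*

**Theorem B** [1, Proposition 1.4 and Theorem 6.6]. *If $G$ has a minor in $\mathcal F_3$, then every $(\ge1)$-subdivision of $G$ has twin-width at least $4$. A graph with an induced subdivision of $K_4$ of girth at least $7$ has twin-width at least $3$.*

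They asked [1, Question 1] whether every $(\ge1)$-subdivision of an $\mathcal F_3$-minor-free multigraph has twin-width at most $3$. To my knowledge this has remained open. General bounds for tree decompositions [7, 8] give only larger constants, and later structural results on twin-width $2$ [3, 4] give necessary conditions rather than a characterisation.

### New results

Fix a $(\ge1)$-subdivision $H$ of $G$. An edge of $G$ is *short* if it is subdivided exactly once. Its ends are then *short neighbours* of each other.

**Theorem 1.** *Let $d\in\{2,3\}$ and let $H$ be a $(\ge1)$-subdivision of a multigraph $G$. Suppose that every vertex of $G$ of degree greater than $d$ has at most $d-1$ short neighbours. Then $\operatorname{tww}(H)\le d$ if and only if $G$ is $\mathcal F_d$-minor-free.*

Theorem A is the case with no short edges. For $d=3$, Theorem 1 allows the short edges to form any disjoint union of paths and cycles, with arbitrary multiplicities. It also covers all $(\ge1)$-subdivisions of subcubic graphs.

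**Theorem 2.** *Let $H$ be any $(\ge1)$-subdivision of a multigraph $G$. If $d\in\{2,3\}$ and $G$ is $\mathcal F_d$-minor-free, then $\operatorname{tww}(H)\le d+1$. If $G$ has tree-width at most $k$, where $k\ge1$, then $\operatorname{tww}(H)\le k+1$.*

Without subdividing, twin-width can be exponential in tree-width [5].

**Theorem 3.** *For each $d\in\{2,3\}$ there is an $\mathcal F_d$-minor-free simple graph of tree-width at most $d$ whose $1$-subdivision has twin-width exactly $d+1$. For $d=3$, there is also such a graph with a $(\ge1)$-subdivision of twin-width $4$ in which all but two vertices have at most two short neighbours.*

So the answer to Question 1 of [1] is no, and the optimal bound is $4$. For $d=3$, Theorem 1 becomes false if just two vertices are exempted from its hypothesis. Moreover, no other list of excluded minors works.

**Corollary 4.** *For $d\in\{2,3\}$, the class of graphs whose $1$-subdivision has twin-width at most $d$ is not closed under topological minors.*

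*Proof.* Let $G$ be given by Theorem 3 and let $G'$ be its $1$-subdivision. The $1$-subdivision of $G'$ is the $3$-subdivision of $G$. So $G'$ is in the class by Theorem A, while $G$ is not. ∎

The upper bounds use the structure theorem of [1] and its strategy of contracting leaf bags to small gadgets. The invariant in Section 6.2 adapts the segregated-model argument of [1].

### Conventions

A partition of $V(H)$ defines a trigraph on its parts. Two parts are *adjacent* if an edge of $H$ joins them. The adjacency is *black* if all possible edges between them are present, and *red* otherwise.

A *partial $d$-sequence* starts from the partition into singletons and repeatedly *contracts* two parts, that is, replaces them by their union, keeping all red degrees at most $d$. It is a *$d$-sequence* if it ends with one part. The twin-width is the least $d$ for which a $d$-sequence exists. A partial $d$-sequence restricts to a partial $d$-sequence of any induced subgraph.

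When constructing a sequence, we may recolour black edges red, and we may add new vertices together with incident edges. Regarding the added vertices as empty parts gives a sequence for $H$ in which no red degree is larger.

## 2. Reducing $\mathcal F_d$-minor-free graphs

We abbreviate a set $\{u,v,w\}$ to $uvw$. An *adhesion set* of a bag in a tree decomposition is its intersection with a neighbouring bag. We use the following form of the structure theorem in [1].

**Theorem C** [1, Propositions 5.9–5.13 and 5.16, Corollary 5.21].

(i) *Every $\mathcal F_3$-minor-free multigraph $G$ has a tree decomposition with adhesion sets of size at most $3$ and the following property. The vertices of each bag $B$ with $|B|\ge4$ can be numbered $1,\dots,|B|$ so that one of the families*

- $\mathcal S_4=\{123,124,134\}$,
- $\mathcal S_5=\{123,124,125,345\}$,
- $\mathcal S_6=\{123,145,246,356,25\}$,
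- $\mathcal S_7=\{123,456,147,257,367\}$,
- $\mathcal S_9=\{123,456,789,147,258,369\}$

*has union $B$, and every adhesion set of $B$ and every edge of $G[B]$ is contained in a member of that family.*

(ii) *Suppose that a $3$-tree has a tree decomposition whose bags are cliques of size $4$, whose adhesion sets have size $3$, and in which each bag has at most three distinct adhesion sets. Then it is $\mathcal F_3$-minor-free.*

View $G$ as a hypergraph by replacing each edge with its set of ends. A *pattern* consists of disjoint sets $X$ and $I$ and a family $\mathcal Q$ of subsets of $X\cup I$. It *applies* to a hypergraph if every hyperedge meeting $I$ is contained in a member of $\mathcal Q$. The corresponding *reduction* deletes $I$ and all hyperedges meeting $I$, and adds the hyperedge $X$.

In pattern $\Pi_0$, we have $I=\{u\}$ and $\mathcal Q=\{X\cup\{u\}\}$. In each pattern below, $X$ consists of those of $a,b,c$ that occur, and $I$ consists of the other vertices.

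| Pattern | $\mathcal Q$ |
|---|---|
| $\Pi_1$ | $au,\ bu$ |
| $\Pi_2$ | $abu,\ acu$ |
| $\Pi_3$ | $abu,\ abw,\ cuw$ |
| $\Pi_4$ | $auw,\ buw,\ cuw$ |
| $\Pi_5$ | $auw,\ buz,\ cwz,\ az$ |
| $\Pi_6$ | $au_1u_2,\ aw_1w_2,\ bu_1w_1,\ cu_2w_2$ (here $b=c$ is allowed) |
| $\Pi_7$ | $azw_1,\ bzw_2,\ czw_3,\ w_1w_2w_3$ |
| $\Pi_8$ | $au_1w_1,\ bu_2w_2,\ cu_3w_3,\ u_1u_2u_3,\ w_1w_2w_3$ |

**Lemma 5.** *All vertices of $G$ can be deleted by reductions using only:*

1. *$\Pi_0$ with $|X|\le k$, if $G$ has tree-width at most $k$;*
2. *$\Pi_0$ with $|X|\le1$ and $\Pi_1$, if $G$ is $K_4$-minor-free;*
3. *$\Pi_0$ with $|X|\le2$ and $\Pi_2,\dots,\Pi_8$, if $G$ is $\mathcal F_3$-minor-free.*

*Proof.* Statement 1 is the elimination-ordering description of tree-width. For statement 2, a nonempty $K_4$-minor-free multigraph has a vertex with at most two other vertices as neighbours. Eliminating that vertex preserves $K_4$-minor-freeness.

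For statement 3, root the decomposition of Theorem C(i) and process its bags from the leaves upwards. Let $B$ be the current bag, and let $X_B$ be its intersection with its parent bag (empty at the root). Inductively, every hyperedge meeting $B\setminus X_B$ is an edge of $G[B]$ or lies in an adhesion set of $B$. We delete $B\setminus X_B$, so that all new hyperedges remaining from this subtree lie in $X_B$.

If $|B|\le3$, use $\Pi_0$ repeatedly. Otherwise, choose $Y\in\mathcal S_{|B|}$ containing $X_B$, and reduce with
$$X=Y,\qquad I=B\setminus Y,\qquad \mathcal Q=\mathcal S_{|B|}\setminus\{Y\}.$$
Then delete $Y\setminus X_B$ using $\Pi_0$. The first of these reductions has one of the listed patterns:

- $\mathcal S_4$ gives $\Pi_2$.
- $\mathcal S_5$ gives $\Pi_4$ if $Y=345$, and $\Pi_3$ otherwise.
- $\mathcal S_6$ gives $\Pi_6$ with $b=c$ if $Y=25$, and $\Pi_5$ otherwise.
- $\mathcal S_7$ gives $\Pi_6$ if $7\in Y$, and $\Pi_7$ otherwise.
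- $\mathcal S_9$ gives $\Pi_8$. ∎

## 3. Claws

A *claw* on a set $Q\subseteq V(G)$ has a *centre* $x$ and one *leg* to each $v\in Q$. There are two kinds of leg:

- a *direct* leg is a red edge $xv$;
- a *long* leg is a path $xy_vv$ with $xy_v$ red and $y_vv$ black.

A *short path* is a black path $upv$ with $u,v\in V(G)$. A *medium path* is a path $upqv$ with $u,v\in V(G)$ whose only red edge is $pq$.

We will simulate the reductions of Lemma 5. Between reductions, the trigraph consists of the remaining vertices of $G$, all uncontracted, together with internally disjoint *pieces*. Each piece is a claw, a short path or a medium path, attached to the vertices of a current hyperedge. Each pair of vertices is joined by at most one short path and at most one medium path. After the last reduction only isolated vertices remain, and they can be contracted arbitrarily.

**Initialisation.** Consider an edge or loop of $G$ with subdividing vertices $p_1,\dots,p_s$.

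- If $s\ge3$, contract $p_2,\dots,p_{s-1}$ consecutively to one vertex.
- For a loop, then contract $p_1$ with $p_s$, and add a centre if $s=2$.

After recolouring, every edge is represented by a short path, a medium path or a claw with long legs. Identify parallel short paths, and identify parallel medium paths vertex by vertex. All red degrees stay at most $2$, and no vertex of $G$ acquires a red edge.

We use three further operations.

**Shortening a leg.** Contract $y_v$ with $x$. The leg becomes direct, and the red degree of $v$ increases by one.

**Merging claws.** Suppose that claws on $Q$ and $Q'$ have legs of the same kind at each vertex of $Q\cap Q'$. Contract the middle vertices of each pair of long legs with a common end, and then contract the centres. The result is a claw on $Q\cup Q'$. Middle vertices have red degree at most $2$ throughout, and no red degree in $V(G)$ increases.

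**Absorbing medium paths.** Consider a claw on $Q$ and some medium paths with both ends in $Q$. Treat each path $upqv$ in turn.

- If both legs at $u,v$ are long, contract $q$ with $y_v$ and then $p$ with $y_u$. This leaves an *extra* red edge $y_uy_v$.
- If exactly one is long, say the leg at $v$, contract $q$ with $y_v$ and then $p$ with $x$.
- If both are direct, contract $p$ with $q$, and then contract the result with $x$.

Only the last case changes red degrees in $V(G)$: it temporarily raises those of $u$ and $v$ by one. There is at most one medium path for each pair, so the other vertices involved have red degree at most $\max(2,|Q|)$. Shortening the leg at $u$ afterwards removes all extra edges at $y_u$ and keeps the degree of $x$ equal to $|Q|$.

**Cores.** While simulating a reduction, we will obtain one claw on each $Q\in\mathcal Q$, with all legs at $I$ direct. Write $[Q]$ for its centre. The *core* is the red graph induced by $I$ and these centres, so it is the incidence graph between $I$ and $\mathcal Q$.

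The *label* of a core vertex is the set of vertices of $X$ to which it has a leg. Its *weight* is its degree in the core plus the size of its label. This bounds its red degree.

Suppose that, at each vertex of $X$, all legs from the core are of the same kind. We can then *merge* two core vertices just as we merge centres of claws. The new label is the union of the old labels. No other weight increases, and no red degree in $X$ increases. Merging the whole core gives a claw on $X$ and completes the reduction.

## 4. Proof of Theorem 1

**Lower bound.** For $d=3$, use Theorem B.

For $d=2$, suppose that $G$ has a $K_4$ minor. Then $G$ contains a subdivision of $K_4$. Since every edge of $G$ is subdivided, the corresponding subgraph of $H$ is induced. Its four branch vertices have degree at least $3$ in $G$, so each has at most one short neighbour. Its girth is therefore at least $8$, and Theorem B gives $\operatorname{tww}(H)\ge3$.

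**Upper bound.** Suppose that $G$ is $\mathcal F_d$-minor-free, and take the reductions from Lemma 5(2) or 5(3). In each pattern used:

- every member of $\mathcal Q$ has size at most $d$;
- every vertex of $I$ lies in at most $d$ members;
- every vertex of $X$ lies in at most two members.

We maintain the following invariant between reductions.

> $(\ast)$ The number of direct legs at a remaining vertex $v$ is at most the number of short paths at $v$ absorbed so far.

We may temporarily exceed this bound on the red degree of $v$ by one. Indeed, if $\deg_G(v)>d$, the bound is at most $d-1$ by hypothesis. If $\deg_G(v)\le d$, then in the actual sequence for $H$ the part $\{v\}$ never has more than $d$ neighbours.

Consider a reduction $(X,I,\mathcal Q)$. Assign every piece whose hyperedge meets $I$ to a member of $\mathcal Q$ containing that hyperedge. Perform Steps 1–3 for each $Q\in\mathcal Q$ in turn.

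**Step 1.** Add a claw on $Q$ with all legs long. Merge the claws assigned to $Q$ into it, one at a time. Whenever two legs with a common end differ in kind, first shorten the long one. This raises the red degree of that end by one until the centres are merged, after which $(\ast)$ holds again.

**Step 2.** For each short path $upv$ assigned to $Q$, make the legs at $u$ and $v$ direct, and contract $p$ with the centre. This *absorbs* the short path and preserves $(\ast)$.

**Step 3.** Absorb the medium paths assigned to $Q$. The bound in $(\ast)$ is exceeded only temporarily, and by at most one.

Now every $u\in I$ has exactly one neighbour for each member of $\mathcal Q$ containing it. Its total degree is therefore at most $d$.

**Step 4.** Shorten all long legs at $I$. Every assigned medium path had an end in $I$, so all extra edges disappear.

**Step 5.** If a vertex of $X$ has one long leg and one direct leg from the core, shorten the long one. This exceeds the bound in $(\ast)$ by at most one. The excess disappears when the core is merged.

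It remains to merge the core while keeping all weights at most $d$. They are at most $d$ initially. A vertex of weight at most $2$ can be merged into a neighbour without increasing that neighbour's weight. This finishes $\Pi_0$ and $\Pi_1$. For the other patterns $d=3$, and the same operation gives the following cores.

| Patterns | Resulting core |
|---|---|
| $\Pi_2$ | an edge with labels $ab,\ ac$ |
| $\Pi_3$ | a path with labels $ab,\ c,\ ab$ |
| $\Pi_5,\Pi_6$ | a $4$-cycle with labels $a,\ b,\ a,\ c$ in cyclic order |
| $\Pi_4,\Pi_7,\Pi_8$ | $K_{2,3}$, with empty labels on the side of size two and labels $a,\ b,\ c$ on the other side |

In the first row, merge the two vertices. In each other row, there are two nonadjacent vertices of weight $3$ with the same label and the same neighbours. Merge them. Every other core vertex is now a leaf of weight $2$ and can be merged into its neighbour.

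This completes the reduction and restores $(\ast)$. Hence $\operatorname{tww}(H)\le d$. ∎

## 5. Proof of Theorem 2

This time we maintain that all legs are long between reductions. Assign pieces to members of $\mathcal Q$ as before.

For any pattern other than $\Pi_4$, perform Steps 1, 3 and 4 of Section 4. No vertex of $X$ acquires a red edge, and the red degree of $u\in I$ is the number of members of $\mathcal Q$ containing it. For each short path with both ends in $I$, contract its middle vertex with the centre to which it was assigned.

Regard each short path $upv$ with $u\in I$ and $v\in X$ as a long leg of the core vertex $u$, except that $up$ is still black. Thus the label of $u$ consists of some vertices of $X$ that share a member of $\mathcal Q$ with $u$. The edges $up$ stay black until we merge $u$. During that merge, the red degree of $u$ first rises by the size of the intersection of the two labels.

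**Tree-width at most $k$.** Use Lemma 5(1). The preparation keeps red degrees at most $k+1$. The core has two vertices, each of weight at most $k+1$, and we merge them. Hence $\operatorname{tww}(H)\le k+1$. This also proves the case $d=2$, because $K_4$-minor-free graphs have tree-width at most $2$.

**The case $d=3$.** Use Lemma 5(3). We have just handled $\Pi_0$. The notation $(v_1,\dots,v_s)$ means that we merge $v_1$ with $v_2$, then merge the result with $v_3$, and so on.

- **$\Pi_2$:** Form $([abu],[acu],u)$.
- **$\Pi_3$:** Form $P=([abu],u)$ and $P'=([abw],w)$, and then $(P,P',[cuw])$.
- **$\Pi_5$:** Form $P=([buz],u,[auw])$ and $P'=([cwz],w)$, and then $(P,P',[az],z)$.
- **$\Pi_6$:** Form $P=([au_1u_2],u_1,[bu_1w_1],w_1)$ and $P'=([aw_1w_2],w_2,[cu_2w_2],u_2)$, and then $(P,P')$.
- **$\Pi_7$:** Let $M_1,M_2,M_3$ be the centres labelled $a,b,c$. Merge each $w_i$ into $M_i$, and then form $(M_1,M_2,[w_1w_2w_3],M_3,z)$.
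- **$\Pi_8$:** Define $M_i$ in the same way and merge $u_i$ and $w_i$ into it. Then form $(M_1,M_2,[w_1w_2w_3],M_3,[u_1u_2u_3])$.

Every vertex created either has a label of size at most $2$ and at most two core neighbours, or has at most one core neighbour. So its weight is at most $4$.

An unmerged vertex of $I$ has red degree at most $3$. When its turn comes, its weight is at most $4$, except possibly for $u$ and $w$ in $\Pi_3$. Each of those has two core neighbours and is merged with a centre whose label has size two. So its red degree also stays at most $4$.

It remains to handle **$\Pi_4$**. Perform only Step 1, obtaining claws with long legs on $auw$, $buw$ and $cuw$. Continue as follows.

1. Merge the first two claws to a claw on $abuw$ with centre $x$. Let $x'$ be the third centre.
2. Contract the middle vertices of the two legs at $u$, and do the same at $w$. Contract the two resulting vertices to a vertex $s$. Its neighbours are $x,x',u,w$.
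3. Contract $x'$ into $x$. Now $x$ is adjacent to $s$ and has long legs to $a,b,c$.
4. For each short or medium path between $u$ and $w$, contract its interior to one vertex, and then contract that vertex into $s$.
5. For each medium path $upqv$ with $v\in X$, regard $p$ as a core vertex with the long leg $pqv$. Merge these at most three vertices $p$, if there are any. Their edge to $u$ stays black. Then merge the result into $u$, treating short paths from $u$ to $X$ as legs as above. The red neighbours of $u$ are $s$ and at most three middle vertices of legs. Do the same for $w$.
6. What remains is a star with centre $s$ and leaves $x,u,w$, each having at most three legs. Form $(x,u,w,s)$.

All red degrees are at most $4$, and the result is a claw on $X$ with long legs. ∎

## 6. Proof of Theorem 3

### The construction

We define two gadgets, each with a set of *roots* and a *port*.

The gadget $\Gamma_2$ is a triangle $azz'$ together with, for each of its three edges, a new path of length $3$ with the same ends. Its root is $a$ and its port is $z$.

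The gadget $\Gamma_3$ has vertices $a,b,o,c,x,y,z$ and edges
$$ao,\ bo,\ oc,\ cx,\ cy,\ xz,\ yz,\ ax,\ by,\ az,\ bz.$$
Its roots are $a,b$ and its port is $o$.

Let $T$ be a tree of maximum degree at most $3$. To form $G_d(T)$, take one copy of $\Gamma_d$ for each node of $T$. The copies share their roots and are otherwise disjoint. Join two ports whenever the corresponding nodes are adjacent in $T$.

The graph $G_2(T)$ is obtained from a tree by adding a universal vertex and then adding paths parallel to edges. So it has tree-width at most $2$ and no $K_4$ minor.

For $G_3(T)$, use the bags $aboc$, $abcz$, $aczx$ and $bczy$ in each copy, with $abcz$ adjacent to the other three. For each edge $oo'$ between ports, insert the bag $aboo'$ between $aboc$ and $abo'c'$. Completing all bags to cliques gives a $3$-tree as in Theorem C(ii). So $G_3(T)$ is $\mathcal F_3$-minor-free and has tree-width at most $3$.

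For $d=2$, let $H$ be the $1$-subdivision of $G_2(T)$. For $d=3$, fix $\ell\in\{1,2\}$, and obtain $H$ from $G_3(T)$ by subdividing all copies of $az$ and $bz$ once and every other edge $\ell$ times. The choice $\ell=1$ gives the $1$-subdivision. When $\ell=2$, only $a$ and $b$ can have more than two short neighbours.

By Theorem 2, it suffices to show that $\operatorname{tww}(H)>d$ for a suitable $T$.

Let $M_m$ be the disjoint union of $m$ copies of the subdivided gadget, with the roots deleted. Let $A$ and $B$ be the sets of former neighbours of $a$ and $b$, with $B=\emptyset$ if $d=2$. Let $C$ be the set of all other vertices. A partition is *pure* if each part is contained in $A$, $B$ or $C$.

**Lemma 6.** *If a partial $d$-sequence of $M_m$ ends with a pure partition, then that partition has at least $m$ parts.*

All partitions in such a sequence are pure. Since $M_m$ has no $4$-cycle, we have the following fact.

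> $(\dagger)$ A part $P$ with $|P|\ge2$ has at most one black neighbour. Such a neighbour is a singleton $\{w\}$ with $P\subseteq N(w)$.

Every vertex of $A\cup B$ has degree one in $M_m$, so necessarily $w\in C$.

### 6.1. Proof of Lemma 6 for $d=2$

We show that all copies of $z$ and $z'$ remain singletons. Suppose not, and consider the first contraction involving one of them. By symmetry, it contracts $\{z\}$ with a part $P$ to form $Z=P\cup\{z\}$.

In this copy, let $p\in A$ be the neighbour of $z$, and let $t$ be the common neighbour of $z$ and $z'$. Write the other two paths starting at $z$ as
$$z\,l_1l_2l_3l_4l_5\quad(l_5\in A),\qquad z\,k_1k_2k_3k_4k_5\,z'.$$
The part $Y\subseteq A$ containing $p$ is a red neighbour of $Z$.

Suppose first that $P=\{z'\}$. The parts containing $l_1$, $k_1$ and $k_5$ are red neighbours of $Z$ different from $Y$, so they are all one part $R$. Before the contraction, $R$ is adjacent to $\{z\}$ and $\{z'\}$. The path $l_1\dots l_5$ leaves $R$ and gives it a third neighbour. All three adjacencies are red, since $k_1$ and $k_5$ have no common neighbour. This is a contradiction.

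Thus $z'$ remains a singleton. Let $R=\{z'\}$ if $t\in P$, and otherwise let $R$ be the part containing $t$. In either case $R$ is a red neighbour of $Z$, so the red neighbours of $Z$ are exactly $Y$ and $R$.

Suppose that $Z$ has a black neighbour. By $(\dagger)$, $P$ is $\{l_2\}$ or $\{k_2\}$. Then $R$ contains $t$ and, respectively, $l_3$ or $k_3$. Before the contraction, $R$ has the three red neighbours $\{z\}$, $\{z'\}$ and $P$, a contradiction. Hence $Y$ and $R$ are the only neighbours of $Z$.

*Case 1: $R\subseteq N[z']$.* Following the two paths from $z$ shows that $l_1,\dots,l_4,k_1,\dots,k_4\in P$, and that $P$ is adjacent to both $Y$ and $R$. It is also adjacent to $\{z\}$. Since $l_1$ and $l_4$ have no common neighbour, all three adjacencies are red, a contradiction.

*Case 2: $R\not\subseteq N[z']$.* Then $t\in R$ and $|R|\ge2$. After the contraction, $R$ has the red neighbours $Z$ and $\{z'\}$. By $(\dagger)$ and $N(t)=\{z,z'\}$, it has no other neighbours. Following the two paths from $z$ gives
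$$l_1,\dots,l_4,k_1,\dots,k_5\in P\cup R,\qquad l_5\in Y.$$
Moreover, $l_4\in P$ because $R$ is not adjacent to $Y$, and $k_5\in R$ because $Z$ is not adjacent to $\{z'\}$.

Before the contraction, $\{z\}$ therefore has the red neighbours $Y$ and $R$. The part $R$ has the red neighbours $\{z\}$ and $\{z'\}$ and no black neighbour, so it is not adjacent to $P$. Hence $l_1,\dots,l_4\in P$. This makes $P$ a third red neighbour of $\{z\}$, a contradiction. ∎

### 6.2. Proof of Lemma 6 for $d=3$

For a pure partition, define a graph $L$. Its vertices are the parts contained in $C$ and two *roots* $\alpha,\beta$. Parts are adjacent as usual. A part is adjacent to $\alpha$ if it has a neighbour in $A$, and to $\beta$ if it has a neighbour in $B$.

Contractions within $A$ or $B$ do not change $L$. A contraction within $C$ identifies two non-root vertices of $L$.

**Claim 1.** *A part $P\subseteq C$ with $|P|\ge2$ has at most three neighbours in $L$, not counting non-root neighbours of degree one.*

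*Proof.* This is clear if $P$ has no black neighbour. Otherwise let $\{w\}$ be its unique black neighbour, as in $(\dagger)$.

If $P=N(w)$, then $\{w\}$ has degree one in $L$. All other neighbours of $P$ in $L$ arise from red adjacencies, so the claim holds.

If $P\subsetneq N(w)$, then $w$ has degree at least three, so it is a copy of one of $o,c,x,y,z$. Among these, only $z$ has degree four, and two of its neighbours lie outside $C$. Thus $P$ consists of two vertices of degree two with a common neighbour. It has at most three neighbours in total. ∎

A *frame* in $L$ consists of a simple graph $F$ containing the roots and a subgraph $J$ of $L$ that is a subdivision of $F$, subject to the conditions below. We identify $V(F)$ with the branch vertices of $J$. A vertex of $F$ is *small* if it is a non-root vertex of degree three, and *big* otherwise. For a set $S$, the notation $N(S)$ excludes $S$ itself.

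- **(F1)** Every big non-root vertex has degree four and is adjacent in $F$ to both roots.
- **(F2)** Edges of $F$ between big vertices are not subdivided in $J$.
- **(F3)** Every triangle of $F$ contains at most one small vertex.
- **(F4)** Any two distinct non-root vertices $p,q$ satisfy $|N_F(\{p,q\})|\ge4$.

Initially there is a frame with $J=L$, where $F$ consists of $m$ copies of $\Gamma_3$ sharing their roots. In each copy,
$$N(o)=\{\alpha,\beta,c\},\quad N(c)=\{o,x,y\},\quad N(x)=\{\alpha,c,z\},$$
$$N(y)=\{\beta,c,z\},\quad N(z)=\{\alpha,\beta,x,y\}.$$
The big vertices are the roots and the copies of $z$, so (F1) holds. Condition (F2) holds because $az$ and $bz$ are short. The only triangles are the copies of $\alpha xz$ and $\beta yz$, giving (F3). The displayed neighbourhoods give (F4) within a copy. Non-root vertices in different copies are nonadjacent, have degree at least three, and have at most two common neighbours, so they also satisfy (F4).

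This frame has $5m$ non-root branch vertices. Lemma 6 therefore follows from the next claim.

**Claim 2.** *If $L$ has a frame before a contraction, then afterwards it has a frame with at least as many branch vertices.*

*Proof.* Suppose that non-root vertices $p,q$ are identified to a vertex $r$. If at most one of them lies in $J$, the frame survives. So assume both do.

Let $N^*$ be $N_J(\{p,q\})$ with any subdividing vertices adjacent in $J$ to both $p$ and $q$ removed. Each non-root member of $N^*$ has degree at least two after the identification. Claim 1 gives $|N^*|\le3$.

*Case 1: both are branch vertices.* For each $v\in N_F(\{p,q\})$, choose an edge of $F$ from $\{p,q\}$ to $v$, and take the first vertex after $p$ or $q$ on its path in $J$. These vertices are distinct and lie in $N^*$. This contradicts (F4).

*Case 2: $p$ is a branch vertex and $q$ subdivides an edge $uv$.* If $p\in\{u,v\}$, discard the vertices strictly between $p$ and $q$ on this path. The identification then only shortens the path, and we have a frame with the same $F$.

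Otherwise $N^*=N_J(p)\cup N_J(q)$. Hence $p$ is small and $N_J(q)\subseteq N_J(p)$. This forces $N_J(q)=\{u,v\}$, and $puv$ is a triangle of $F$. By (F2), one of $u,v$ is small, contradicting (F3).

*Case 3: both are subdividing vertices.* If they subdivide the same edge, shorten its path as in Case 2. Otherwise $N^*=N_J(p)\cup N_J(q)$, so they have a common neighbour $w$ in $J$. It is a branch vertex, and $p,q$ subdivide edges $wu,wv$ with $u\ne v$.

If $w$ is small, let $r$ replace it as a branch vertex. The old vertex $w$ now subdivides the third edge at $r$. Only paths incident with this small vertex have changed, so we again have a frame.

Suppose that $w$ is big. By (F2), both $u$ and $v$ are small. By (F3), they are nonadjacent in $F$. The identification turns $J$ into a subdivision of the graph $F'$ obtained by deleting $wu,wv$ and adding the vertex $r$ with neighbours $u,v,w$.

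If $w$ is not a root, it is now small, with neighbours $\alpha,\beta,r$. No triangle of $F'$ contains $r$. It follows that (F1)–(F3) still hold. We check (F4) for each kind of pair of non-root vertices.

- **A pair avoiding $r$ and $w$.** Contracting the edge $rw$ maps its neighbourhood in $F'$ onto its neighbourhood in $F$. So it has at least four neighbours.
- **The pair $\{r,w\}$.** Its neighbours are $\alpha,\beta,u,v$.
- **The pair $\{r,u\}$.** Its neighbours are $v$, $w$ and the two vertices of $N_F(u)\setminus\{w\}$. These four are distinct. The pair $\{r,v\}$ is symmetric.
- **A pair $\{r,t\}$ with $t\notin\{u,v,w\}$.** Failure of (F4) requires $N_F(t)=\{u,v,w\}$. Then the triangle $tuw$ of $F$ has two small vertices, contradicting (F3).
- **A pair $\{w,t\}$ with $t\ne r$.** Failure requires $N_{F'}(t)=\{\alpha,\beta,r\}$, so we may assume $t=u$. Then $N_F(\{w,u\})=\{\alpha,\beta,v\}$, contradicting (F4) for $F$.

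Thus we obtain a frame with one more branch vertex. ∎

### 6.3. A $d$-sequence bounds the path-width of $T$

Suppose that $H$ has a $d$-sequence. We show that the path-width of $T$ is bounded by a constant independent of $T$. Complete binary trees have unbounded path-width, so this proves Theorem 3.

Let $H^-$ be $H$ with the roots deleted. It has maximum degree at most $7$. For a node $\tau$ of $T$, let $V_\tau$ be the vertex set of its subdivided gadget without the roots. Each $V_\tau$ induces a connected graph. There is therefore a constant $D$, independent of $T$, such that any vertex of $V_\tau$ and any vertex of $V_{\tau'}$ are at distance at most $D$ in $H^-$ whenever $\tau\tau'\in E(T)$.

Call a part *mixed* if, for some root $\rho$, it contains both a vertex of $N_H(\rho)$ and a vertex outside $N_H(\rho)$. Such a part either contains $\rho$ or is a red neighbour of the part containing $\rho$. Hence each partition in the sequence has at most $8$ mixed parts.

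Call $\tau$ *active* if $V_\tau$ meets a mixed part. Initially no node is active, finally every node is, and an active node stays active. Order the nodes as $\tau_1,\dots,\tau_n$ by the time at which they become active, breaking ties arbitrarily. Put
$$U_i=\{\tau_j:\ j>i\text{ and }\tau_j\text{ has a neighbour in }\{\tau_1,\dots,\tau_i\}\}.$$
The sets $U_i\cup\{\tau_i\}$ form a path decomposition of $T$, so it suffices to bound $|U_i|$.

Fix $i$, and let $\mathcal P$ be the last partition in which $\tau_i$ is not active. Put $W=\bigcup_{\tau\in U_i}V_\tau$. No node of $U_i$ is active in $\mathcal P$. Thus $\mathcal P$ restricts to a pure partition of $H[W]\cong M_{|U_i|}$. By Lemma 6, at least $|U_i|$ parts of $\mathcal P$ meet $W$.

On the other hand, each of $\tau_1,\dots,\tau_i$ is active after the next contraction. So each of $V_{\tau_1},\dots,V_{\tau_i}$ meets one of at most ten parts of $\mathcal P$: the mixed parts and the two parts about to be contracted. Every vertex of $W$ is therefore within distance $D$ in $H^-$ of one of these ten parts.

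In the trigraph defined by restricting $\mathcal P$ to $H^-$, each part has at most $3$ red neighbours. It has at most $7$ black neighbours, since each of them contains a neighbour of any fixed vertex of the part. This trigraph thus has maximum degree at most $10$. Counting the parts within distance $D$ of the ten given parts yields
$$|U_i|\le 10\,(1+10+\dots+10^D)<10^{D+2}.$$
So $T$ has path-width less than $10^{D+2}$, as required. ∎

## 7. Remaining questions

We have not determined whether $d-1$ is the largest number of short neighbours that can be allowed in Theorem 1. Theorem 3 shows that some finite restriction is necessary. The examples in Theorem 3 are very large, and it would be interesting to find small ones.
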